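\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Kp}{\mathrm{K}}
\newcommand{\Wp}{\mathrm{W}}
\newcommand{\Kv}{\mathsf{K}}
\newcommand{\Wv}{\mathsf{W}}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\Hv}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\asc}{asc}
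\DeclareMathOperator{\hrv}{hrv}
\DeclareMathOperator{\Des}{Des}

\title[A short proof for LLT flip classes]{A short proof of the elementary
expansion\\ of LLT flip classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Dai proved that the strict $P$-partition generating functions
in a flip class of an ordinary or circular decorated unit-interval graph add up
to an explicit sum of elementary symmetric functions.
We give a short proof of the full theorem.
An involution built from a greedy matching shows that class sums are symmetric.
For ordinary graphs, symmetry then forces the formula, by an induction on the
color of the last vertex.
The circular case follows by integrating the ordinary one against the Euler
characteristic.
No bounce relations and no description of the flip classes are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
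\tableofcontents

\section{Introduction}

The polynomials of A.~Lascoux, B.~Leclerc and J.-Y.~Thibon~\cite{LLT} are
symmetric functions with a parameter $q$, indexed by tuples of skew shapes.
When the shapes are vertical strips, they enumerate the colorings of a decorated
unit-interval graph $\Gamma$ by ascents, see~\cite{AP,CM}.
M.~D'Adderio showed that they then become elementary-positive when $q$ is
replaced by $q+1$~\cite{DA}.
P.~Alexandersson and R.~Sulzgruber~\cite{AS} established the formula
\begin{equation}\label{eq:AS}
 \LLT_\Gamma(\xvec;q+1)=\sum_\theta q^{\asc(\theta)}\ee_{\lambda(\theta)}(\xvec),
\end{equation}
which had been predicted in~\cite{Al,GHQR}.
The sum is over the orientations of $\Gamma$, and the parts of $\lambda(\theta)$
count the vertices which share a highest reachable vertex.

Formula~\eqref{eq:AS} is immediate if $\ee_{\lambda(\theta)}$ is replaced by the
strict $P$-partition generating function $\Kp_\theta$.
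One may therefore look for small sets of orientations on which the two functions
have the same sum.
B.-H.~Hwang studied a local move, the flip, for chromatic quasisymmetric
functions, and asked about the Schur positivity of the class sums of its LLT
analog~\cite[Sec.~5.3]{Hw}.
P.~Alexandersson and L.~Dai answered the question with the following
theorem~\cite[Thm.~A]{AD}.

\subsection*{Main results}

\begin{theoremA}[Theorem~\ref{thm:main}]
Every flip class $C$ of an ordinary or circular decorated unit-interval graph
satisfies
\[
 \sum_{\theta\in C}\Kp_\theta(\xvec)=\sum_{\theta\in C}\ee_{\lambda(\theta)}(\xvec).
\]
\end{theoremA}

Our contribution is a new proof.
The only earlier proof known to us is that of~\cite{AD}.
It refines the bounce relations of~\cite{AS}, isolates a single class by means
of a long connectivity theorem, and combines this with several reductions and a
gluing lemma in a triple induction.
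None of these steps occurs below.
Apart from linear algebra and basic facts on polyhedra and symmetric functions,
we only use Stanley's expansion of $P$-partition generating functions.
In particular we obtain a short proof of~\eqref{eq:AS} and of its circular
version~\cite[Thm.~B]{AD}.

\begin{corollaryB}[Corollary~\ref{cor:LLT}]
Formula~\eqref{eq:AS} is valid for ordinary and for circular graphs, the sum being
over admissible orientations in the circular case.
\end{corollaryB}

\subsection*{Method}

We first prove that class sums are symmetric.
As in the argument of E.~Bender and D.~Knuth~\cite{BK}, and in the symmetry proofs
for LLT polynomials~\cite{HHL05,AP}, it is enough to treat two colors.
Hwang's theorem~\cite[Thm.~3.8]{Hw} is the chromatic counterpart of this step.
We match the vertices greedily, longest edges first, and observe that flips can
change the color of any unmatched vertex.
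This gives commuting involutions, reminiscent of those of D.~Foata and
V.~Strehl~\cite{FS}.

Next we pass to weak $P$-partitions and prescribe the color $i$ of the last
vertex.
If $i=1$, every vertex which reaches the last one has color $1$, and this splits
off one part of $\lambda(\theta)$.
Two applications of symmetry lead from $i$ to $i+1$.
The device of deducing such a recursion from two symmetric expressions is taken
from J.~Haglund, M.~Haiman and N.~Loehr~\cite[Sec.~4]{HHL08}, who used it for
non-symmetric Macdonald polynomials.
Colors of boundary vertices are also prescribed in~\cite{CM}, \cite{Va}
and~\cite[Sec.~4.2]{AD}.

For circular graphs we keep the idea of~\cite[Sec.~6]{AD} that a subgraph whose
edge lengths are differences of a potential can be regarded as an ordinary graph.
We integrate over all potentials at once, so that there are no signed
coefficients to compute or to compare along flips.

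\subsection*{Outline}

After the definitions in Section~\ref{sec:prelim}, the three steps are carried out
in Sections~\ref{sec:matching}, \ref{sec:ordinary} and~\ref{sec:circular}.
In Section~\ref{sec:consequences} we deduce Corollary~B and pose a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions and \texorpdfstring{$P$}{P}-partitions}

We identify a directed graph on a given vertex set with its set of edges, and
write $uv$ for an edge from $u$ to $v$.
Paths are always directed, and may consist of a single vertex.
An edge $uv$ is a \emph{cover} if it is the only path from $u$ to $v$.

Let $\theta$ be an acyclic graph on a finite set $V$.
A map $\kappa:V\to\{1,2,\dotsc\}$ is a \emph{strict coloring} of $\theta$ if
$\kappa(u)<\kappa(v)$ for all $uv\in\theta$, and a \emph{weak coloring} if
$\kappa(u)\leq\kappa(v)$ for all $uv\in\theta$.
These are the strict and weak $P$-partitions of the poset generated by $\theta$.
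With $x_\kappa=\prod_{v}x_{\kappa(v)}$, put
\[
 \Kp_\theta=\sum_{\kappa\text{ strict}}x_\kappa,\qquad
 \Wp_\theta=\sum_{\kappa\text{ weak}}x_\kappa .
\]
Label the poset naturally by $[n]$, where $n=|V|$.
By R.~Stanley's theory of $P$-partitions~\cite[Cor.~7.19.5]{EC2},
\[
 \Wp_\theta=\sum_\sigma F_{n,\Des(\sigma)},\qquad
 \Kp_\theta=\sum_\sigma F_{n,[n-1]\setminus\Des(\sigma)},
\]
where $\sigma$ runs over the linear extensions and the $F_{n,D}$ form the
fundamental basis of the quasisymmetric functions.
Thus the linear involution $\psi:F_{n,D}\mapsto F_{n,[n-1]\setminus D}$ satisfies
\begin{equation}\label{eq:psi}
 \psi(\Kp_\theta)=\Wp_\theta,\qquad \psi(\ee_\lambda)=\hh_\lambda .
\end{equation}
Here $\ee_\lambda$ and $\hh_\lambda$ are the elementary and complete homogeneous
symmetric functions, and the second identity is the first one for a disjoint
union of chains.
In particular, $\psi$ maps symmetric functions to symmetric functions.

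\subsection{Decorated unit-interval graphs and orientations}

An \emph{upward graph} on a finite totally ordered set $V$ is a set $\theta$ of
edges $uv$ with $u<v$.
The \emph{highest reachable vertex} $\hrv(\theta,u)$ is the largest endpoint of a
path starting at $u$.
The sizes of the nonempty fibres of $\hrv(\theta,\cdot)$ form the partition
$\lambda(\theta)$.

An ordinary \emph{decorated unit-interval graph} $\Gamma$ consists of two pieces
of data.
The first is an upward graph on $[n]$, whose edges are called \emph{natural}, such
that
\begin{equation}\label{eq:interval}
 uw\text{ natural and }u<v<w\quad\Longrightarrow\quad uv\text{ and }vw\text{ natural}.
\end{equation}
The second is a set $S$ of \emph{strict} edges, chosen among the natural edges
which are maximal under inclusion of intervals.
The remaining natural edges are \emph{normal}.
Note that $uv$ and $vw$ in~\eqref{eq:interval} are always normal.

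An orientation of $\Gamma$ directs the strict edges upwards and the normal edges
arbitrarily.
We record only the edges which point upwards.
So for us an \emph{orientation} is a set $\theta$ of natural edges containing $S$;
this set is written $\theta\cup S$ in~\cite{AD}.
We put $\asc(\theta)=|\theta\setminus S|$.

\subsection{Flips}

\begin{definition}[{\cite[Def.~2.5]{AD}}]\label{def:flip}
Let $u<v<w$, let $\theta$ be an upward graph containing $uv$ but not $vw$, and let
$\theta'=\theta-uv+vw$.
The passage from either graph to the other is a \emph{flip} if $uv$ and $uw$ are
covers of $\theta$, and $vw$ and $uw$ are covers of $\theta'$.
\end{definition}

A set $\Omega$ of upward graphs on $V$ is \emph{closed} if no flip leads out of it.
By~\eqref{eq:interval}, a flip takes an orientation of $\Gamma$ to an orientation
of $\Gamma$.
The \emph{flip classes} of $\Gamma$, that is, the classes of orientations connected
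by sequences of flips, are therefore closed.
This is all that we use about them in the ordinary case.

\begin{lemma}\label{lem:restrict}
Let $\Omega$ be a closed set of upward graphs on $V=A\sqcup U\sqcup B$.
Let $\rho$ be an upward graph on $V$ in which no edge has both ends in $U$, no edge
enters $A$ from outside, and no edge leaves $B$.
Then
\[
 \Omega_{U,\rho}=\{\eta\text{ an upward graph on }U:\eta\cup\rho\in\Omega\}
\]
is closed.
\end{lemma}

\begin{proof}
In $\eta\cup\rho$, a path starting in $U$ avoids $A$, and a path ending in $U$
avoids $B$.
So the covers of $\eta$ are covers of $\eta\cup\rho$, and a flip between $\eta$ and
$\eta'$ is a flip between $\eta\cup\rho$ and $\eta'\cup\rho$.
\end{proof}

\subsection{Circular graphs}

A \emph{circular decorated unit-interval graph} has vertex set $\Z/n\Z$.
It is given by a set of \emph{lifted natural edges} $uv$, with integers
$u<v<u+n$, which satisfies~\eqref{eq:interval}, and a subset of the maximal ones
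which are declared strict.
Both sets are invariant under translation by $n$.
Their images modulo $n$ are the natural edges and the set $S$ of strict edges.
The \emph{length} $\ell(uv)$ of a natural edge is the integer in $[n-1]$ congruent
to $v-u$, and the length of a path is the sum of the lengths of its edges.

An orientation is again a set of natural edges containing $S$, and it is
\emph{admissible} if it is acyclic on $\Z/n\Z$.
For any acyclic set $\theta$ of natural edges, let $\widetilde\theta$ be its
periodic lift to $\Z$.
Then $\hrv(\theta,u)$ is the residue of the largest integer reachable in
$\widetilde\theta$ from a lift of $u$.
In other words, it is the common endpoint of the longest paths of $\theta$ starting
at $u$.
This defines $\lambda(\theta)$.

Let $u<v<w$ be integers with $uw$ a lifted natural edge.
Two admissible orientations $\theta$ and $\theta'$ are related by a \emph{flip} if
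$\theta'$ arises from $\theta$ by exchanging the image of $uv$ for that of $vw$,
and the four covers required in Definition~\ref{def:flip} are covers of
$\widetilde\theta$ and $\widetilde{\theta'}$, respectively.
Flip classes are defined as before, and consist of admissible orientations.

\subsection{Main results}

For a set $\Omega$ of upward graphs or of admissible orientations, let
\[
 \Kv(\Omega)=\sum_{\theta\in\Omega}\Kp_\theta,\quad
 \Ev(\Omega)=\sum_{\theta\in\Omega}\ee_{\lambda(\theta)},\quad
 \Wv(\Omega)=\sum_{\theta\in\Omega}\Wp_\theta,\quad
 \Hv(\Omega)=\sum_{\theta\in\Omega}\hh_{\lambda(\theta)}.
\]

\begin{theorem}\label{thm:main}
If $C$ is a flip class of an ordinary or circular decorated unit-interval graph,
then $\Kv(C)=\Ev(C)$.
\end{theorem}

By~\eqref{eq:psi} this is equivalent to $\Wv(C)=\Hv(C)$, which is what we prove.

\section{The matching involution}\label{sec:matching}

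In this section we show that sums over closed sets are symmetric, starting with
two colors.

\begin{lemma}\label{lem:two}
If $\Omega$ is closed, then $\Kv(\Omega)(x_1,x_2)=\Kv(\Omega)(x_2,x_1)$.
\end{lemma}

\begin{proof}
We may take $V=[n]$.
Fix a list of all pairs $uv$ with $u<v$ in which $v-u$ weakly decreases.
Let $\theta\in\Omega$, and let $\kappa$ be a strict coloring of $\theta$ with values
in $\{1,2\}$, so that each edge goes from color $1$ to color $2$.
Scan the edges of $\theta$ in the order of the list, and accept an edge if it shares
no vertex with an edge accepted earlier.
The accepted edges form a matching $M$.
Call a vertex \emph{free} if it lies on no edge of $M$.

An edge at a free vertex $v$ was rejected, so its other end lies on an earlier edge
$uw\in M$.
No vertex is both a head and a tail, so these two edges have the same tail or the
same head.
As $uw$ comes earlier in the list, it follows that $u<v<w$.
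Hence no two free vertices are adjacent, and there is a set $N(v)\subseteq M$ of
edges passing over $v$ such that the edges at $v$ are
\begin{equation}\label{eq:states}
 \{vw:uw\in N(v)\}\quad\text{if }\kappa(v)=1,\qquad
 \{uv:uw\in N(v)\}\quad\text{if }\kappa(v)=2.
\end{equation}
To \emph{toggle} $v$, change its color and replace one of the two sets
in~\eqref{eq:states} by the other.
The result is an upward graph $\theta'$ with a strict coloring.

We claim that $\theta'\in\Omega$.
Exchange $uv$ and $vw$ for one edge $uw\in N(v)$ at a time.
At every stage, $v$ is the only vertex which can be both a head and a tail, so a
path with more than one edge has the form $a\to v\to b$.
Such a path neither starts nor ends at $v$, so all edges at $v$ are covers.
Each $uw\in N(v)$ is a cover too, since exactly one of $uv$ and $vw$ is present;
here we use that the edges in $N(v)$ are disjoint.
Thus each exchange is a flip, and the claim follows.

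A toggle deletes only rejected edges, and each edge it inserts meets an earlier
edge of $M$.
So the scan of $\theta'$ produces the same matching $M$.
The free vertices and their sets $N(\cdot)$ are unchanged as well.
Consequently the toggles are commuting involutions, and the orbit of
$(\theta,\kappa)$ under them contributes
\[
 (x_1x_2)^{|M|}(x_1+x_2)^{n-2|M|}
\]
to $\Kv(\Omega)(x_1,x_2)$.
This is symmetric.
\end{proof}

\begin{example}
Let $\theta=\{14,15,24,34,35\}$, with colors $1,1,1,2,2$.
Then $M=\{15,24\}$, the vertex $3$ is free, and $N(3)=M$.
Toggling $3$ replaces $35$ by $13$ and $34$ by $23$, and gives the colors
$1,1,2,2,2$.
Between these two flips $14$ is not a cover, but neither flip requires it to be one.
\end{example}

\begin{proposition}\label{prop:symmetric}
If $\Omega$ is closed, then $\Kv(\Omega)$ and $\Wv(\Omega)$ are symmetric functions.
\end{proposition}

\begin{proof}
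Fix $i\geq1$.
Given $\theta\in\Omega$ and a strict coloring $\kappa$, let $A$, $U$ and $B$ be the
sets of vertices with colors less than $i$, in $\{i,i+1\}$, and greater than $i+1$.
Let $\rho$ consist of the edges of $\theta$ which do not have both ends in $U$.
Group the pairs $(\theta,\kappa)$ by $A$, $U$, $B$, $\rho$ and the colors on
$A\cup B$.
An edge of $\rho$ meeting $U$ comes from $A$ or goes to $B$, so it does not restrict
how $i$ and $i+1$ are distributed on $U$.
Hence a group contributes
\begin{equation}\label{eq:group}
 \Kv(\Omega_{U,\rho})(x_i,x_{i+1})\prod_{v\in A\cup B}x_{\kappa(v)},
\end{equation}
which is symmetric in $x_i,x_{i+1}$ by Lemmas~\ref{lem:restrict} and~\ref{lem:two}.
So $\Kv(\Omega)$ is symmetric, and therefore so is $\Wv(\Omega)=\psi(\Kv(\Omega))$.
\end{proof}

\section{Flip classes of ordinary graphs}\label{sec:ordinary}

We now derive the ordinary case from Proposition~\ref{prop:symmetric}.
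The plan is to split $\Wv(\Omega)$ and $\Hv(\Omega)$ into sequences of a kind which
is determined by its first term.

\subsection{Linked sequences}

Call a sequence $f_1,f_2,\dotsc$ of power series in $\xvec$ \emph{linked} if, for
every $i\geq1$, the series $f_{i+1}$ is divisible by $x_{i+1}$ and both
\[
 f_i+f_{i+1}\qquad\text{and}\qquad f_{i+1}/x_{i+1}
\]
are symmetric in $x_i,x_{i+1}$.
A linear combination of linked sequences, with symmetric functions as
coefficients, is linked.

\begin{lemma}\label{lem:linked}
\leavevmode
\begin{enumerate}[(i)]
\item Two linked sequences with the same first term are equal.
\item For $p\geq1$, the sequence $f_i=x_i\,\hh_{p-1}(x_1,\dotsc,x_i)$ is linked.
Its first term is $x_1^p$ and its sum is $\hh_p(\xvec)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_i)$ be the difference of the two sequences in (i), and suppose that $f_i=0$.
Then both $g=f_{i+1}/x_{i+1}$ and $x_{i+1}g$ are symmetric in $x_i,x_{i+1}$.
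Hence $x_ig=x_{i+1}g$, so $g=0$ and $f_{i+1}=0$.

In (ii), $f_i$ is the sum of the monomials of degree $p$ whose last variable is
$x_i$.
This gives the first term and the sum.
It also gives $f_i+f_{i+1}=\hh_p(x_1,\dotsc,x_{i+1})-\hh_p(x_1,\dotsc,x_{i-1})$,
which is symmetric in $x_i,x_{i+1}$, as is
$f_{i+1}/x_{i+1}=\hh_{p-1}(x_1,\dotsc,x_{i+1})$.
\end{proof}

\subsection{The color of the last vertex}

Let $\Omega$ be a closed set of upward graphs on $V\neq\emptyset$, and let
$m=\max V$.
Write $\Wv_i$ for the sum of $x_\kappa$ over the pairs $(\theta,\kappa)$ in which
$\theta\in\Omega$ and $\kappa$ is a weak coloring of $\theta$ with $\kappa(m)=i$.

\begin{lemma}\label{lem:last}
The sequence $\Wv_1,\Wv_2,\dotsc$ is linked.
\end{lemma}

\begin{proof}
Group the pairs $(\theta,\kappa)$ as in the proof of
Proposition~\ref{prop:symmetric}, now with weak colorings.
A group contributes~\eqref{eq:group} with $\Wv$ in place of $\Kv$, and
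$\Wv(\Omega_{U,\rho})$ is symmetric by Lemma~\ref{lem:restrict} and
Proposition~\ref{prop:symmetric}.
The groups with $m\in U$ add up to $\Wv_i+\Wv_{i+1}$, which is therefore symmetric
in $x_i,x_{i+1}$.

For $\Wv_{i+1}$, group the pairs with $\kappa(m)=i+1$ in the same way, except that
$m$ is placed in $B$ and not in $U$.
No edge starts at $m$, because $m$ is the largest vertex.
So there is still no edge leaving $B$, and Lemma~\ref{lem:restrict} applies.
An edge from $U$ to $m$ imposes no condition, since the coloring is weak and
$\kappa(m)=i+1$.
Each group thus contributes $x_{i+1}\Wv(\Omega_{U,\rho})(x_i,x_{i+1})$ times a
monomial in the variables other than $x_i$ and $x_{i+1}$.
Hence $\Wv_{i+1}/x_{i+1}$ is symmetric in $x_i,x_{i+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for ordinary graphs}

Flip classes are closed, so the following statement suffices.

\begin{theorem}\label{thm:closed}
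Every closed set $\Omega$ of upward graphs satisfies $\Wv(\Omega)=\Hv(\Omega)$.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial.
For $\theta\in\Omega$, let $D(\theta)$ be the set of vertices from which $m=\max V$
can be reached.
Let $p(\theta)\geq1$ be its size, and let $\theta^\circ$ be the graph induced on
$V\setminus D(\theta)$.
The set $D(\theta)$ is the fibre of $\hrv(\theta,\cdot)$ over $m$, and no edge enters
it from outside.
Hence $\lambda(\theta)$ is $\lambda(\theta^\circ)$ with an additional part
$p(\theta)$.

A weak coloring of $\theta$ with $\kappa(m)=1$ equals $1$ on $D(\theta)$, and is an
arbitrary weak coloring of $\theta^\circ$ on the other vertices.
This gives the first equality in
\begin{equation}\label{eq:first}
 \Wv_1=\sum_{\theta\in\Omega}x_1^{p(\theta)}\,\Wp_{\theta^\circ}
 =\sum_{\theta\in\Omega}x_1^{p(\theta)}\,\hh_{\lambda(\theta^\circ)}.
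\end{equation}
For the second, group the graphs $\theta$ by $A=D(\theta)$ and
$\rho=\theta\setminus\theta^\circ$, and put $U=V\setminus A$.
We have $D(\eta\cup\rho)=A$ for every upward graph $\eta$ on $U$, so within a group
$\theta^\circ$ runs over all of $\Omega_{U,\rho}$.
This set is closed by Lemma~\ref{lem:restrict} with $B=\emptyset$, and the induction
hypothesis applies to it.

It follows that, for all $i\geq1$,
\[
 \Wv_i=\sum_{\theta\in\Omega}x_i\,\hh_{p(\theta)-1}(x_1,\dotsc,x_i)\,
 \hh_{\lambda(\theta^\circ)}(\xvec).
\]
Indeed, the two sides are linked sequences by Lemmas~\ref{lem:last}
and~\ref{lem:linked}(ii), and their first terms agree by~\eqref{eq:first}, so
Lemma~\ref{lem:linked}(i) applies.
Summation over $i$ yields
$\Wv(\Omega)=\sum_\theta\hh_{p(\theta)}\hh_{\lambda(\theta^\circ)}=\Hv(\Omega)$.
\end{proof}

\begin{example}
The three graphs obtained by adding $12$, $23$ or $34$ to $\{13,24\}$ form a closed
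set $\Omega$.
Their sets $D(\theta)$ are $\{1,2,4\}$, $\{2,4\}$ and $\{1,2,3,4\}$, and
$\Wv_1=x_1^3\hh_1+x_1^2\hh_2+x_1^4$.
The proof replaces each factor $x_1^p$ by $\hh_p$.
So $\Wv(\Omega)=\hh_{31}+\hh_{22}+\hh_4$ and $\Kv(\Omega)=\ee_{31}+\ee_{22}+\ee_4$.
\end{example}

\section{Flip classes of circular graphs}\label{sec:circular}

A circular graph has no last vertex, but a real function on its vertices puts them
in a linear order.
We apply Theorem~\ref{thm:closed} for each such function and integrate.

\subsection{The Euler integral}

A \emph{polyhedron} is a subset of $\R^n$, possibly unbounded, defined by finitely
many weak linear inequalities.
A function from $\R^n$ to an abelian group is \emph{polyhedral} if it is a finite
sum $f=\sum_jc_j\one_{P_j}$, where the $P_j$ are nonempty polyhedra.
The indicator function of a set defined by finitely many weak and strict
inequalities is polyhedral, as one sees by multiplying out factors
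$\one_{\{\phi>0\}}=\one_{\{\phi\geq0\}}-\one_{\{\phi=0\}}$.
The next lemma is classical, see for instance~\cite{KR} for the compact case.
We include the usual proof.

\begin{lemma}\label{lem:euler}
The value $\int f\,d\chi=\sum_jc_j$ depends only on $f$.
It is zero if there is a vector $\delta\neq0$ such that, for every $t$, the function
$s\mapsto f(t+s\delta)$ is a constant multiple, possibly zero, of the indicator
function of an interval $(a,b]$ or $(a,\infty)$ with $a\in\R$.
\end{lemma}

\begin{proof}
For $n=1$ we have
\[
 \sum_jc_j=f(+\infty)+\sum_{s\in\R}\bigl(f(s)-f(s+)\bigr),
\]
where $f(s+)$ is the limit from the right, because the right side equals $1$ for
each nonempty closed interval.
It equals $0$ for $(a,b]$ and for $(a,\infty)$.

For $n>1$ and $\delta\neq0$, choose a linear map $\pi:\R^n\to\R^{n-1}$ with kernel
$\R\delta$.
Integrating $f$ along the fibres of $\pi$ gives the function
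$g=\sum_jc_j\one_{\pi(P_j)}$, which depends only on $f$ by the case $n=1$.
Each $\pi(P_j)$ is a nonempty polyhedron, so by induction $\sum_jc_j$ is determined
by $g$.
Under the hypothesis of the second claim, $g=0$.
\end{proof}

The integral is additive.
We write $\int_Qf\,d\chi$ for the integral of the function which equals $f$ on $Q$
and $0$ elsewhere.

\subsection{Potentials and tight edges}

Fix a circular decorated unit-interval graph on $V=\Z/n\Z$.
For an admissible orientation $\theta$, consider the polyhedron of
\emph{potentials}
\[
 Q_\theta=\{t\in\R^V:t\geq0,\text{ and }t(u)-t(v)\geq\ell(uv)\text{ for all }uv\in\theta\}.
\]
A natural edge $uv$ is \emph{tight} for $t$ if $t(u)-t(v)=\ell(uv)$, and $\theta_t$
denotes the set of tight edges of $\theta$.
Adding inequalities shows that for $t\in Q_\theta$ and every path $\gamma$ of $\theta$
from $u$ to $v$,
\begin{equation}\label{eq:path}
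 \ell(\gamma)\leq t(u)-t(v),\qquad
 \text{with equality if and only if }\gamma\subseteq\theta_t.
\end{equation}

The following proposition takes the place of the signed expansion
in~\cite[Prop.~6.6]{AD}.
Its first identity is a form of the Brianchon--Gram relation, cf.~\cite{Sc}.

\begin{proposition}\label{prop:integral}
Every admissible orientation $\theta$ satisfies
\[
 \Wp_\theta=\int_{Q_\theta}\Wp_{\theta_t}\,d\chi(t)
 \qquad\text{and}\qquad
 \hh_{\lambda(\theta)}=\int_{Q_\theta}\hh_{\lambda(\theta_t)}\,d\chi(t).
\]
\end{proposition}

\begin{proof}
The integrands are polyhedral, since prescribing $\theta_t$ amounts to linear
equations and strict inequalities on $t$.
Let $\tau(u)$ be the length of a longest path of $\theta$ starting at $u$.
Then $\tau\in Q_\theta$, and $t\geq\tau$ for all $t\in Q_\theta$ by~\eqref{eq:path}.

For the first identity, fix a map $\kappa:V\to\{1,2,\dotsc\}$, and call an edge
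$uv\in\theta$ \emph{bad} if $\kappa(u)>\kappa(v)$.
Let $R$ be the set of $t\in Q_\theta$ for which $\kappa$ is a weak coloring of
$\theta_t$.
It is obtained from $Q_\theta$ by making the inequalities of the bad edges strict.
If no edge is bad, then $R=Q_\theta$ and $\int\one_R\,d\chi=1$.
Otherwise put $\delta(u)=\kappa(u)-c$ with $c>\max\kappa$, and consider a line
$t+s\delta$.
The bad edges give strict lower bounds on $s$.
Every other inequality gives a weak upper bound or does not involve $s$.
So $\int\one_R\,d\chi=0$ by Lemma~\ref{lem:euler}.
In both cases $\kappa$ contributes equally to the two sides.

For the second identity, partition $Q_\theta$ into the sets
\[
 R_U=\{t\in Q_\theta:t>\tau\text{ on }U,\ t=\tau\text{ outside }U\},
 \qquad U\subseteq V.
\]
If $t\in R_U$ and $u\notin U$, then a longest path of $\theta$ from $u$ has length
$t(u)$, so it lies in $\theta_t$ by~\eqref{eq:path} and $t\geq0$.
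Hence
\begin{equation}\label{eq:outside}
 \hrv(\theta_t,u)=\hrv(\theta,u)\qquad(t\in R_U,\ u\notin U).
\end{equation}
In particular, $R_\emptyset=\{\tau\}$ contributes $\hh_{\lambda(\theta)}$.

Let $U\neq\emptyset$.
If $uv\in\theta$ leaves $U$, the conditions $t(u)>\tau(u)$ and $t(v)=\tau(v)$ already
imply $t(u)-t(v)>\ell(uv)$.
So such an edge is never tight on $R_U$, and its inequality can be dropped from the
description of $R_U$, as can $t\geq0$.
Now consider a line $t+s\one_U$.
The conditions $t>\tau$ on $U$ give strict lower bounds on $s$, the edges entering
$U$ give weak upper bounds, and the remaining conditions do not involve $s$.
The line therefore meets $R_U$ in an interval $(a,b]$ or $(a,\infty)$, or not at all.
Along this interval the tight edges inside $U$ do not change, and no tight edge
leaves $U$.
So the highest reachable vertex of each $u\in U$ is constant, and
by~\eqref{eq:outside} the same holds for $u\notin U$.
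Thus the integrand is constant on the interval, and $R_U$ contributes $0$ by
Lemma~\ref{lem:euler}.
\end{proof}

\begin{example}
Let $n=4$ and $\theta=\{14,32,12,34\}$, with lengths $3,3,1,1$.
The potentials for which $t(1)$ or $t(3)$ can be lowered contribute nothing.
The others are parametrized by $t(2),t(4)\geq0$, and their tight edges depend on how
$t(2)-t(4)$ compares with $\pm2$.
One finds
\[
 \Wp_\theta=\Wp_{\{14,32,12\}}+\Wp_{\{14,32,34\}}-\Wp_{\{14,32\}},
\]
and all four graphs have $\lambda=(2,2)$.
\end{example}

\subsection{Tight edges form closed sets}

Let $C$ be a flip class and fix $t\in\R^V$.
Choose a total order $\prec$ on $V$ along which $t$ weakly decreases.
Tight edges point upwards in this order.
A path of tight edges from $u$ to $v$ has length $t(u)-t(v)$.
So, in a set of tight edges, the $\prec$-largest vertex reachable from $u$ is the
endpoint of a longest path from $u$.
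The ordinary and circular definitions of $\lambda(\theta_t)$ therefore agree.
The next lemma adapts the arguments of~\cite[Lem.~6.7 and Prop.~6.8]{AD}.

\begin{lemma}\label{lem:tight}
For every set $\rho$ of natural edges,
\[
 \Omega(t,\rho)=\{\theta_t:\theta\in C,\ t\in Q_\theta,\ \theta\setminus\theta_t=\rho\}
\]
is a closed set of upward graphs on $(V,\prec)$.
\end{lemma}

\begin{proof}
Take $\theta$ as in the display, and let $\eta$ arise from $\theta_t$ by an ordinary
flip at $u\prec v\prec w$, in either direction.
Then $uw$ and one of $uv$, $vw$ are tight natural edges.
So the nonnegative numbers $a=t(u)-t(v)$ and $b=t(v)-t(w)$ are integers with
\[
 a+b=\ell(uw),\qquad a\equiv v-u,\quad b\equiv w-v\pmod n.
\]
They are positive, since $u,v,w$ are distinct residues.
Hence $u,v,w$ have lifts $z<z+a<z+a+b$, the outer two of which form a lifted
natural edge.
By~\eqref{eq:interval}, both $uv$ and $vw$ are normal edges.
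Their lengths are $a$ and $b$, so both are tight and neither lies in $\rho$.

Thus $\theta'=\eta\cup\rho$ is the orientation obtained from $\theta$ by exchanging
these two edges.
It is admissible, since $t$ strictly decreases along its edges.
Moreover $t\in Q_{\theta'}$ and $\theta'_t=\eta$.

A path in $\widetilde\theta$ between the ends of a lifted tight edge has the same
length as that edge, so by~\eqref{eq:path} it projects to a path in $\theta_t$.
Hence covers of $\theta_t$ lift to covers of $\widetilde\theta$, and likewise for
$\theta'$.
The four covers of the ordinary flip now show that $\theta$ and $\theta'$ are related
by a circular flip.
So $\theta'\in C$ and $\eta\in\Omega(t,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for circular graphs]
Apply Theorem~\ref{thm:closed} to $\Omega(t,\rho)$ and sum over $\rho$.
For every $t\in\R^V$ this gives
\[
 \sum_{\theta\in C}\one_{Q_\theta}(t)\,\Wp_{\theta_t}
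 =\sum_{\theta\in C}\one_{Q_\theta}(t)\,\hh_{\lambda(\theta_t)}.
\]
By Proposition~\ref{prop:integral}, the integrals of the two sides are $\Wv(C)$ and
$\Hv(C)$.
Applying $\psi$, we conclude that $\Kv(C)=\Ev(C)$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{The elementary expansion}

The vertical-strip LLT polynomial of $\Gamma$ is
$\LLT_\Gamma(\xvec;q)=\sum_\kappa q^{\asc(\kappa)}x_\kappa$.
Here $\kappa$ runs over the colorings with $\kappa(u)<\kappa(v)$ for all $uv\in S$,
and $\asc(\kappa)$ is the number of normal edges $uv$ with $\kappa(u)<\kappa(v)$.

\begin{corollary}[\cite{AS,AD}]\label{cor:LLT}
If $\Gamma$ is an ordinary or circular decorated unit-interval graph, then
\[
 \LLT_\Gamma(\xvec;q+1)=\sum_{\theta}q^{\asc(\theta)}\ee_{\lambda(\theta)}(\xvec),
\]
where $\theta$ runs over the orientations, assumed admissible in the circular case.
\end{corollary}

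\begin{proof}
The factor $(q+1)^{\asc(\kappa)}$ is the sum of $q^{\asc(\theta)}$ over the
orientations $\theta$ along whose edges $\kappa$ strictly increases, and these are
acyclic.
The left side is thus $\sum_\theta q^{\asc(\theta)}\Kp_\theta$.
Flips preserve $\asc(\theta)$, so we may apply Theorem~\ref{thm:main} to one class at
a time.
\end{proof}

\subsection{Questions}

Alexandersson and Dai ask for a bijective proof of
Theorem~\ref{thm:main}~\cite[Sec.~7.3]{AD}.
Our proof does not provide one.
Lemma~\ref{lem:two} is bijective, but the later steps use $\psi$ and cancellation.

\begin{question}
Can the toggles of Section~\ref{sec:matching}, taken for all pairs of adjacent
colors, be combined into a weight-preserving bijection between the terms of
$\Kv(C)$ and those of $\Ev(C)$?
\end{question}

\subsection*{AI assistance}

This paper was written by Claude.
Theorem~A is reported in~\cite{AD} to be verified in Lean; the proof given here has
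not been formalized.

\begin{thebibliography}{GHQR19}

\bibitem[Ale21]{Al} P.~Alexandersson,
\emph{LLT polynomials, elementary symmetric functions and melting lollipops},
J. Algebraic Combin. \textbf{53} (2021), 299--325.

\bibitem[AD26]{AD} P.~Alexandersson and L.~Dai,
\emph{Flip classes and elementary expansions of vertical-strip LLT polynomials},
arXiv:2610.26294 (2026).

\bibitem[AP18]{AP} P.~Alexandersson and G.~Panova,
\emph{LLT polynomials, chromatic quasisymmetric functions and graphs with cycles},
Discrete Math. \textbf{341} (2018), 3453--3482.

\bibitem[AS22]{AS} P.~Alexandersson and R.~Sulzgruber,
\emph{A combinatorial expansion of vertical-strip LLT polynomials in the basis of
elementary symmetric functions}, Adv. Math. \textbf{400} (2022), 108256.

\bibitem[BK72]{BK} E.~A.~Bender and D.~E.~Knuth,
\emph{Enumeration of plane partitions},
J. Combin. Theory Ser. A \textbf{13} (1972), 40--54.

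\bibitem[CM18]{CM} E.~Carlsson and A.~Mellit,
\emph{A proof of the shuffle conjecture},
J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[D'A20]{DA} M.~D'Adderio,
\emph{$e$-positivity of vertical strip LLT polynomials},
J. Combin. Theory Ser. A \textbf{172} (2020), 105212.

\bibitem[FS74]{FS} D.~Foata and V.~Strehl,
\emph{Rearrangements of the symmetric group and enumerative properties of the
tangent and secant numbers}, Math. Z. \textbf{137} (1974), 257--264.

\bibitem[GHQR19]{GHQR} A.~M.~Garsia, J.~Haglund, D.~Qiu and M.~Romero,
\emph{$e$-positivity results and conjectures}, arXiv:1904.07912 (2019).

\bibitem[HHL05]{HHL05} J.~Haglund, M.~Haiman and N.~Loehr,
\emph{A combinatorial formula for Macdonald polynomials},
J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem[HHL08]{HHL08} J.~Haglund, M.~Haiman and N.~Loehr,
\emph{A combinatorial formula for non-symmetric Macdonald polynomials},
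Amer. J. Math. \textbf{130} (2008), 359--383.

\bibitem[Hwa22]{Hw} B.-H.~Hwang,
\emph{Chromatic quasisymmetric functions and noncommutative $P$-symmetric
functions}, arXiv:2208.09857 (2022).

\bibitem[KR97]{KR} D.~A.~Klain and G.-C.~Rota,
\emph{Introduction to geometric probability}, Cambridge University Press, 1997.

\bibitem[LLT97]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon,
\emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and
unipotent varieties}, J. Math. Phys. \textbf{38} (1997), 1041--1068.

\bibitem[Sch18]{Sc} R.~Schneider,
\emph{Combinatorial identities for polyhedral cones},
St. Petersburg Math. J. \textbf{29} (2018), no.~1.

\bibitem[Sta99]{EC2} R.~P.~Stanley,
\emph{Enumerative combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem[Vai26]{Va} A.~Vailaya,
\emph{Proper circular arc graphs are $e$-positive}, arXiv:2609.33124 (2026).

\end{thebibliography}

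\end{document}
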